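\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cd}{\nabla}
\newcommand{\heat}{(\partial_t-\Delta)}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof for quadratically pinched hypersurfaces]{A short proof of the classification of quadratically pinched hypersurfaces of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langford and Nguyen showed that a closed orientable hypersurface of $\Sp^{n+1}_K$ with $|A|^2<\frac{1}{n-2}H^2+4K$ (for $n\ge4$) or $|A|^2<\frac35H^2+\frac83K$ (for $n=3$) is diffeomorphic to a sphere or to a connected sum of copies of $\Sp^1\times\Sp^{n-1}$. We give a short, self-contained proof. At regular time intervals along the mean curvature flow, we cut a maximal family of disjoint necks. No integral estimates are needed to control the singularities, and nothing is imported from the Huisken--Sinestrari surgery theory. Their theorem also asserts that the hypersurface bounds an immersed 1-handlebody. We prove this when $H$ does not change sign, and show by an embedded example that it is false in general.
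\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Simons \cite{Si68}, a closed minimal hypersurface of the round sphere $\Sp_K^{n+1}$ of curvature $K$ whose second fundamental form satisfies $|A|^2<nK$ is an equator. Huisken \cite{Hu87} used mean curvature flow to obtain a result which does not need minimality: for $n\ge3$, the inequality $|A|^2<\frac{1}{n-1}H^2+2K$ forces the hypersurface to be diffeomorphic to $\Sp^n$. Langford and Nguyen \cite{LN} then determined the topologies allowed by the weaker condition
\begin{equation}\label{eq:pinching}
\begin{cases}
|A|^2<\frac{1}{n-2}H^2+4K&\text{if } n\ge4,\smallskip\\
|A|^2<\frac35H^2+\frac83K&\text{if } n=3.
\end{cases}
\end{equation}
Our aim is a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $X:\M^n\to\Sp_K^{n+1}$, $n\ge3$, be a proper immersion of a connected manifold satisfying \eqref{eq:pinching}.
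\begin{enumerate}[(i)]
\item If $\M$ is orientable, then it is diffeomorphic to $\Sp^n$ or to a finite connected sum of copies of $\Sp^1\times\Sp^{n-1}$. In general the same holds with the twisted $\Sp^{n-1}$-bundle over $\Sp^1$ allowed as a summand. In particular, $\M$ is diffeomorphic to the boundary of a 1-handlebody.
\item If $H\ge0$ with respect to a global unit normal, then there are a 1-handlebody $\Omega$ with $\pd\Omega=\M$ and an immersion $\overline X:\Omega\to\Sp_K^{n+1}$ extending $X$. The extension is an embedding whenever $X$ is.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{LN} (we refer to the preprint of June 2020) is stated without the twisted summands and without the hypothesis $H\ge0$. The first difference disappears if hypersurfaces are understood to be two-sided. The second does not. Both changes are forced, because the unrestricted statements are false.

\begin{theorem}\label{thm:examples}
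For every $n\ge3$, the condition \eqref{eq:pinching} is satisfied by
\begin{enumerate}[(i)]
\item a closed, connected, embedded hypersurface of $\Sp_K^{n+1}$ whose inclusion does not extend to an immersion of a 1-handlebody, and
\item a closed, connected, immersed hypersurface which is not orientable.
\end{enumerate}
\end{theorem}

The first example is an equator with one thin handle on each side.

The argument of \cite{LN} derives a cylindrical estimate from a Poincar\'e-type inequality and Stampacchia iteration. It then invokes the theory of Huisken and Sinestrari \cite{HuSi09}, adapted to curved spaces as in \cite{BrHu17}. This includes normal parametrizations of necks, the neck continuation theorem and an algorithm with three curvature thresholds. We use none of these. Instead we allow surgery on \emph{any} neck, at any time and at any small scale, and proceed in three steps.
\begin{enumerate}[(1)]
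\item For all such flows at once, the maximum principle bounds $\cd A$ and $\cd^2A$. The cylindrical estimate then follows by a local blow-up.
\item Blow-up limits are therefore convex, and have finite total Gauss curvature. As a result, a component with large curvature is either a sphere or contains a neck far from every newly inserted cap.
\item After cutting a \emph{maximal} family of disjoint necks, no such neck is left. Deleting the spheres thus restores a fixed curvature bound.
\end{enumerate}
Apart from the basic theory of smooth mean curvature flow, the only outside input is the classical theorem on locally convex hypersurfaces recalled in \S\ref{ssec:limits}.

Several ideas are borrowed, although we prove what we use. The preservation of \eqref{eq:pinching} is the computation of \cite{Hu87,LN}. The derivative estimates follow \cite[\S6]{HuSi09}. For smooth flows, Nguyen \cite{Ng18} obtained them directly from quadratic pinching and deduced the cylindrical estimate by a blow-up in the style of White \cite{Wh03}; see also \cite{LyNg,Vo}. Bending a neck inwards before capping it is Hamilton's device \cite{Ha97}, adapted to hypersurfaces in \cite[\S3]{HuSi09}. That a recent cap is still recognizable is used in \cite[\S7]{HuSi09}. Step (2) is close in spirit to \cite{Ha94}, and the handles in Theorem \ref{thm:examples} are of Gromov--Lawson type \cite{GL80}. Twisted summands were pointed out, in higher codimension, in \cite{LyNg}. What we add is the blow-up proof of the cylindrical estimate across surgeries, the replacement of neck continuation by steps (2) and (3), and the counterexamples.

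Later surgery constructions for pinched immersions \cite{LLN,LWZ,LyNg} also follow \cite{HuSi09}. The constructions of Haslhofer and Kleiner \cite{HK} and of Sz\'ekelyhidi \cite{Sz} are different, but concern embedded mean convex hypersurfaces of Euclidean space. When $n\ge4$, condition \eqref{eq:pinching} implies positive isotropic curvature \cite{GuXu}, so Theorem \ref{thm:main}(i) is related to the classifications in \cite{Br19,BT,CTZ}. Those rest on Ricci flow with surgery.

\section{Preliminaries}

By scaling, we take $K=1$. Since $X$ is proper, $\M$ is closed. The identities in this section are standard; see \cite{EGF,Hu84,Hu87}.

\subsection{Hypersurfaces of $\Sp^{n+1}$}
We do not assume that there is a global unit normal $\nu$, so $A$ and $H$ are defined up to a common sign. Where $H\ne0$ we choose $\nu$ so that $H>0$, write $\lambda_1\le\dots\le\lambda_n$ for the principal curvatures, and set
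\[
q:=|A|^2/H^2 .
\]
The Cauchy--Schwarz inequality, applied to $\lambda_2,\dots,\lambda_n$, gives
\begin{equation}\label{eq:CS}
q\ge\tfrac{1}{n-1}\big(1-\lambda_1/H\big)^2 .
\end{equation}
We also need Simons' identity and the Kato inequality,
\begin{gather}
\Delta A=\cd^2H+HA^2-|A|^2A+(nA-Hg),\label{eq:Simons}\\
|\cd A|^2\ge\tfrac{3}{n+2}|\cd H|^2.\label{eq:Kato}
\end{gather}
In Euclidean space, the term in parentheses in \eqref{eq:Simons} is absent.

A connected hypersurface will be called \emph{star-shaped} if it is embedded as $\{\exp_o(\rho(\omega)\omega):\omega\in\Sp^n\}$ for some point $o$ and some smooth $\rho:\Sp^n\to(0,\pi)$. It is then diffeomorphic to $\Sp^n$ and bounds a smooth ball on each side. This property is stable under $C^1$-small perturbations.

\subsection{Mean curvature flow in $\Sp^{n+1}$}
The flow $\pd_tX=-H\nu$ of a closed hypersurface exists as long as $|A|$ stays bounded. Along it, $\pd_tg=-2HA$, $\pd_t\,d\mu=-H^2d\mu$, and
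\begin{equation}\label{eq:evolution}
\begin{split}
(\cd_t-\Delta)A&=(|A|^2-n)A+2Hg,\\
\heat H&=(|A|^2+n)H,
\end{split}
\end{equation}
where $\cd_t$ is the time derivative for which $g$ is parallel. Differentiating,
\begin{equation}\label{eq:derivatives}
\begin{split}
|(\cd_t-\Delta)\cd A|&\le c_n(|A|^2+1)|\cd A|,\\
|(\cd_t-\Delta)\cd^2A|&\le c_n(|A|^2+1)|\cd^2A|+c_n|A||\cd A|^2 .
\end{split}
\end{equation}
Recall that $\heat|T|\le|(\cd_t-\Delta)T|$ wherever a tensor $T$ is nonzero.

\subsection{Limits and convexity}\label{ssec:limits}
We use two standard forms of compactness, both obtained from local graph representations and the Arzel\`a--Ascoli theorem. First, consider pointed complete immersions for which $|A|,\dots,|\cd^mA|$ are uniformly bounded on each intrinsic ball of fixed radius about the base points. After ambient isometries, they subconverge locally in $C^{m+1}$ to a complete connected immersion. If the limit is compact, then the whole components containing the base points converge. Second, smooth flows with uniformly bounded curvature on backward parabolic neighbourhoods of a fixed size subconverge smoothly on smaller ones, by interior estimates \cite{EH91}. When the scale factors tend to infinity, the limits lie in $\R^{n+1}$.

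\begin{theorem}[van Heijenoort \cite{vH}; see also \cite{Sa60} and {\cite[\S4]{Wa}}]\label{thm:convex}
Let $\N$ be a complete, connected, $C^2$ immersed hypersurface of $\R^{n+1}$, $n\ge2$. Suppose that $A\ge0$ with respect to a continuous unit normal, and that $A>0$ at some point. Then $\N$ is embedded as the boundary of a convex body.
\end{theorem}

The Gauss map of such a boundary is injective on $\{\det A>0\}$. Hence
\begin{equation}\label{eq:total}
\int_\N\det A\,d\mu\le|\Sp^n| .
\end{equation}
This also holds, trivially, if $A\ge0$ is nowhere positive definite.

\section{Preserved curvature conditions}

From here until the end of \S\ref{sec:existence}, the immersion $X$ of Theorem \ref{thm:main} is fixed. The letters $c$ and $C$ denote positive constants which depend only on $X$. We put
\[
h:=\sqrt{1+H^2}\qquad\text{and}\qquad\hat g:=h^2g .
\]
\emph{Unless stated otherwise, distances, diameters and balls $B(p,S)$ are intrinsic and are measured with $\hat g$.}

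\subsection{The quadratic curvature condition}
Let $\alpha_n:=0$ for $n\ge4$, and $\alpha_3:=\frac23$. For $\alpha\in(\alpha_n,1)$ set
\[
a:=\frac{1}{n-2+\alpha},\qquad b:=2(2-\alpha),\qquad Q_\alpha:=aH^2+b-|A|^2 .
\]
Then
\begin{equation}\label{eq:ab}
\tfrac1{n-1}<a<\min\big\{\tfrac1{n-2},\tfrac3{n+2}\big\},\qquad b<n,\qquad a(2n-b)=2 .
\end{equation}
The last relation and \eqref{eq:evolution} give
\[
\heat Q_\alpha=2\big(|\cd A|^2-a|\cd H|^2\big)+2(|A|^2+b-n)Q_\alpha+2b(n-b).
\]
By \eqref{eq:Kato} and the maximum principle, the flow preserves $Q_\alpha\ge0$.

Condition \eqref{eq:pinching} says that $Q_{\alpha_n}>0$. So we may fix $\alpha\in(\alpha_n,1)$, and with it $a$ and $b$, such that $Q_\alpha\ge0$ on the initial hypersurface. Fix also $\alpha'\in(\alpha_n,\alpha)$ and let $W:=Q_{\alpha'}$. Wherever $Q_\alpha\ge0$ we have $W\ge Q_{\alpha'}-Q_\alpha$, and therefore
\begin{equation}\label{eq:W}
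|A|\le Ch,\qquad ch^2\le W\le Ch^2,\qquad \heat W\ge c|\cd A|^2-2nW .
\end{equation}

\subsection{Necks and surgery}
Let $\psi:\R\to\R$ be the smooth function with $\psi(s)=0$ for $s\le0$ and $\psi''(s)=2e^{-1/s}$ for $s>0$. Since $\psi''$ is nondecreasing and less than $2$, for $s\ge0$ we have
\begin{equation}\label{eq:psi}
\psi\le s\psi'\le s^2\psi'',\qquad(\psi')^2\le4\psi .
\end{equation}
Moreover, $\psi(1)\le2/e<1<4/e\le\psi(3)$. Our \emph{model cap} is the smooth disc
\[
\Sigma:=\{(y,s)\in\R^n\times[0,\infty):G(y,s)=1\},\qquad G:=|y|^2+\psi(s).
\]
On $\Sigma$ we have $0<|dG|\le2$. The principal curvatures are $\kappa=2/|dG|\ge1$, with multiplicity $n-1$, and one more, $\lambda$. Where $s>0$, the Hessian of $G$ has eigenvalues in $(0,2]$, so $0<\lambda\le\kappa$ and
\begin{equation}\label{eq:model}
(n-1)|A|^2-H^2=\lambda\big((n-2)\lambda-2(n-1)\kappa\big)<0 .
\end{equation}
In terms of $\omega:=y/|y|$, the area element is $\frac12|y|^{n-2}|dG|\,d\omega\,ds$. So $\Sigma$ has area less than $3|\Sp^{n-1}|$. Fix $D$ greater than the diameter of $(\Sigma,H^2g)$ and let $L:=2D+6$. Fix also a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$.

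\begin{definition}
A region of an immersed hypersurface is an \emph{$\e$-neck of radius $r\in(0,\e]$} if, in some normal coordinates $(ry,rz)\in\R^n\times\R$ on $\Sp^{n+1}$, it is mapped diffeomorphically onto
\[
\{|y|^2=1+w(\omega,z),\ |z|\le L\},\quad\text{where}\quad\|w\|_{C^4(\Sp^{n-1}\times[-L,L])}\le\e .
\]
Its \emph{core} is the part where $|z|\le4$. \emph{Surgery} replaces the core by
\begin{equation}\label{eq:surgery}
\{|y|^2=1+\chi(s)w(\omega,z)-\psi(s),\ |z|\le4\},\qquad s:=4-|z| .
\end{equation}
This set consists of two closed discs, the \emph{caps}, which join smoothly to the rest of the neck. The \emph{tip} of a cap is its point with $y=0$.
\end{definition}

Call a point \emph{round} if $H>0$ and $\lambda_1\ge\frac{1}{2n}H$ there.

\begin{lemma}\label{lem:surgery}
If $\e$ is small enough, then the following hold for every $\e$-neck.
\begin{enumerate}[(a)]
\item On the neck, $1\le rH\le n$. No round point lies within distance $2D+1$ of the core.
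\item Each cap has diameter at most $D$, and its tip is umbilic. On the caps, $Q_\alpha\ge0$, $rH\ge1$ and $r^{m+1}|\cd^mA|\le C$ for $m=0,1,2$.
\item Surgery lowers the area by at least $|\Sp^{n-1}|r^n$.
\item If $q(p)>\frac1{n-1}$ at a point $p$ of a cap, then $q(p')\ge q(p)$ at some point $p'$ of the core.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale by $r^{-1}$. As $\e\to0$, the ambient metric converges smoothly to the Euclidean one. The neck converges in $C^4$ to the unit cylinder, and each cap to $\Sigma$. So for small $\e$ the neck has no round points and satisfies $1\le rH\le n$ and $\hat g\ge dz^2$. This gives (a). Parts (b) and (c) follow from the properties of $\Sigma$, the inequality $a>\frac1{n-1}$, and the fact that the limiting core has area $8|\Sp^{n-1}|$. The tip is umbilic because the cap is $O(n)$-invariant near it.

For (d), consider hypersurfaces $|y|^2=v(\omega,z)$ close to the cylinder. Their ratio $q$ is a smooth function of $r$, $\omega$, $z$ and the 2-jet of $v$, where $r=0$ corresponds to the Euclidean metric. If $r=0$, $v=1$, $dv=0$ and the Hessian of $v$ is $v_{zz}\,dz^2$, then the principal curvatures are $-\frac12v_{zz},1,\dots,1$. Thus $\pd q/\pd v_{zz}=(n-1)^{-2}$ at the jet of the cylinder, and $\pd q/\pd v_{zz}\ge c$ near it. Where $s\le\frac12$, surgery replaces $v$ by $v-\psi$. By the mean value theorem and \eqref{eq:psi}, there is $s_0\in(0,\frac12]$, independent of small $\e$, such that at equal values of $(\omega,z)$
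\[
q_{\mathrm{cap}}-q_{\mathrm{core}}\le-c\psi''+C(\psi+\psi')\le0\qquad\text{for }0\le s\le s_0 .
\]
On the compact set $\Sigma\cap\{s\ge s_0\}$, inequality \eqref{eq:model} is strict. So $q<\frac1{n-1}$ on the rest of the cap once $\e$ is small.
\end{proof}

We fix such an $\e$, and from now on say \emph{neck} for $\e$-neck.

\subsection{The surgery class}

\begin{definition}
A \emph{surgically modified flow} is a finite sequence of smooth mean curvature flows $X_i:\M_i\times[T_i,T_{i+1}]\to\Sp^{n+1}$ of closed manifolds, with $0=T_0<\dots<T_k\le T_{k+1}$ and $X_0(\cdot,0)=X$. For $i\ge1$, we require that $X_i(\cdot,T_i)$ arise from $X_{i-1}(\cdot,T_i)$ by surgery on finitely many disjoint necks, followed by the deletion of some components. Either step may be vacuous.
\end{definition}

The hypersurfaces $X_i(\cdot,t)$ are the \emph{slices} of the flow. A cap is \emph{new} in the slice in which it is inserted. A point of a slice can be followed backwards in time until it meets a new cap or reaches time zero, and away from new caps the flows fit together smoothly. By Lemma \ref{lem:surgery}(b), $Q_\alpha\ge0$ and \eqref{eq:W} hold on every slice.

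\section{The key estimates for surgically modified flows}

In this section a \emph{point} is any point of any slice of any surgically modified flow. In particular, the points of a sequence may belong to different flows.

\subsection{The gradient and Hessian estimates}

\begin{theorem}\label{thm:gradient}
At every point, $|\cd A|\le Ch^2$ and $|\cd^2A|\le Ch^3$.
\end{theorem}

\begin{proof}
If $\Gamma\ge1$ is large, then $|\cd A|<\Gamma W$ at time zero and, by Lemma \ref{lem:surgery}(b), on all new caps. At a first point of equality, \eqref{eq:derivatives} and \eqref{eq:W} would give
\[
0\le\heat\big(|\cd A|-\Gamma W\big)\le(C\Gamma-c\Gamma^3)h^4 .
\]
This is impossible for large $\Gamma$, which proves the first estimate.

Fix such a $\Gamma$ and let $P:=(\Gamma^2+1)W^2-|\cd A|^2$, so that $ch^4\le P\le Ch^4$. Since $|\cd W|\le Ch^3$, \eqref{eq:derivatives} and \eqref{eq:W} give $\heat P\ge2|\cd^2A|^2-Ch^6$. By concavity of $x\mapsto x^{3/4}$,
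\[
\heat P^{3/4}\ge ch^{-1}|\cd^2A|^2-Ch^5 .
\]
If $\Gamma'\ge1$ is large, then $|\cd^2A|<\Gamma'P^{3/4}$ at time zero and on all new caps. At a first point of equality,
\[
0\le\heat\big(|\cd^2A|-\Gamma'P^{3/4}\big)\le\big(C\Gamma'-c(\Gamma')^3\big)h^5,
\]
which is again impossible for large $\Gamma'$.
\end{proof}

Together with \eqref{eq:evolution}, these estimates give
\begin{equation}\label{eq:Lipschitz}
|\cd h^{-1}|\le C,\qquad|\pd_th^{-2}|\le C,\qquad|\cd_tA|\le Ch^3 .
\end{equation}
In particular, $\log h$ is Lipschitz with respect to $\hat g$, with a uniform constant. For all sufficiently small $\theta>0$ we also obtain:
\begin{itemize}
\item[$(*)$] Follow a point of $B(p,\theta)$ forwards or backwards for a time at most $\theta h(p)^{-2}$. As long as it exists, $\log h$ and the ratios $\lambda_i/h$ stay within $C\theta$ of their values at $p$, and $\hat g$ changes by a factor of at most $e^{C\theta}$.
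\end{itemize}
Here the normal is chosen continuously.

\subsection{Regions free of surgeries}
Call a point $p$ at time $t$ \emph{$\theta$-free} if every point of $B(p,\theta)$ can be followed back to time $t-\theta h(p)^{-2}$ without meeting a new cap.

\begin{lemma}\label{lem:free}
There is $\theta_0>0$ with the following property. If $h(p)\ge\theta_0^{-1}$ and no round point lies within distance $2D+1$ of $p$, then $p$ is $\theta_0$-free.
\end{lemma}

\begin{proof}
Consider a cap inserted at time $T$ into a neck of radius $r$. By Lemma \ref{lem:surgery}(b) and $(*)$, there is a uniform $\sigma>0$ such that the cap has diameter at most $2D$ and a round tip for as long as it evolves smoothly and $t\le T+\sigma r^2$. By Lemma \ref{lem:surgery}(a), it cannot meet the core of a neck during this time. So it does evolve smoothly until $T+\sigma r^2$, unless the flow ends or its whole component is deleted.

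Now let $p$ lie at time $t$, and follow $p'\in B(p,\theta_0)$ backwards for a time at most $\theta_0h(p)^{-2}$. If $\theta_0$ is small, then $\frac12h(p)\le h\le2h(p)$ along the way. In particular $h\ge(2\theta_0)^{-1}$, so for small $\theta_0$ we do not reach the initial hypersurface. Suppose that we meet a new cap, with $r$ and $T$ as above. Then $r^{-1}\le2h(p)$, so $t-T\le4\theta_0r^2\le\sigma r^2$. At time $t$ the tip of this cap is a round point within distance $2D+\theta_0$ of $p$, contrary to hypothesis.
\end{proof}

\subsection{The cylindrical estimate}
Define
\[
q_*:=\max\Big\{\tfrac1{n-1},\ \lim_{\Lambda\to\infty}\sup\{q(p):H(p)\ge\Lambda\}\Big\},
\]
where $p$ ranges over all points and $\sup\emptyset=-\infty$. Since $Q_\alpha\ge0$, we have $q_*\le a$.

\begin{lemma}\label{lem:rigidity}
Fix $\theta>0$. Suppose that $p_j$ are $\theta$-free points with $H(p_j)\to\infty$ and $q(p_j)\to q_*$. Then $q_*=\frac1{n-1}$, and at $p_j$
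\[
\frac{(\lambda_1,\dots,\lambda_n)}{H}\to\frac{(0,1,\dots,1)}{n-1},\qquad\frac{|\cd^mA|}{H^{m+1}}\to0\quad\text{for all }m\ge1 .
\]
\end{lemma}

\begin{proof}
It is enough to prove this along a subsequence. Rescale parabolically so that $H(p_j)=1$. By $(*)$ and \S\ref{ssec:limits}, a subsequence converges smoothly near $p_j$ to a mean curvature flow in $\R^{n+1}$ with $H>0$, defined on $U\times(-\theta',0]$ with $U$ open and connected. By the definition of $q_*$, the function $f:=q_*H^2-|A|^2$ is nonnegative on the limit. It vanishes at the base point at time $0$. Since $q_*<\frac3{n+2}$, the Euclidean evolution equations and \eqref{eq:Kato} give
\[
\heat f=2\big(|\cd A|^2-q_*|\cd H|^2\big)+2|A|^2f\ge c|\cd A|^2 .
\]
The strong maximum principle yields $f\equiv0$, and hence $\cd A\equiv0$. Simons' identity now reads $HA^2=|A|^2A$, so the nonzero principal curvatures are all equal. If there are $k$ of them, then $q_*=1/k$. As $\frac1{n-1}\le q_*<\frac1{n-2}$, we must have $k=n-1$. The claims follow from the smooth convergence.
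\end{proof}

\begin{theorem}[Cylindrical estimate]\label{thm:cylindrical}
We have $q_*=\frac1{n-1}$.
\end{theorem}

\begin{proof}
Suppose that $q_*>\frac1{n-1}$, and choose $p_j$ with $H(p_j)\to\infty$ and $q(p_j)\to q_*$. By Lemma \ref{lem:rigidity}, for each $\theta$ only finitely many $p_j$ are $\theta$-free. After passing to a subsequence, $p_j$ is not $j^{-1}$-free. By $(*)$, the obstruction for large $j$ is not the initial time but a point $p_j'$ of a new cap, and $H(p_j')\to\infty$ and $q(p_j')\to q_*$.

Lemma \ref{lem:surgery}(d) provides points $p_j''$, in the cores which these caps replaced, with $q(p_j'')\ge q(p_j')$. The radii of the necks tend to zero, so $H(p_j'')\to\infty$ and therefore $q(p_j'')\to q_*$. But $p_j''$ is $\theta_0$-free for large $j$, by Lemmas \ref{lem:surgery}(a) and \ref{lem:free}. This contradicts Lemma \ref{lem:rigidity}.
\end{proof}

\subsection{Neck detection}

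\begin{lemma}\label{lem:neck}
Suppose that $H(p_j)\to\infty$ and that, for each $S$, $\lambda_1/H\to0$ uniformly on $B(p_j,S)$. Then $p_j$ lies on a neck for infinitely many $j$.
\end{lemma}

\begin{proof}
Let $p_j'$ be any points at bounded distance from $p_j$. Then $H(p_j')\to\infty$, and $p_j'$ is $\theta_0$-free for large $j$ by Lemma \ref{lem:free}. By \eqref{eq:CS} and Theorem \ref{thm:cylindrical}, $q(p_j')\to q_*$. So the conclusions of Lemma \ref{lem:rigidity} hold uniformly on $B(p_j,S)$, for each $S$. In particular, $H/H(p_j)\to1$ there.

Rescale so that $H(p_j)=n-1$. The slices subconverge smoothly to a complete hypersurface of $\R^{n+1}$ with $\cd A=0$ and principal curvatures $0,1,\dots,1$. Such a hypersurface covers a unit cylinder $\Sp^{n-1}\times\R$, and the covering is trivial because $n\ge3$. Normal coordinates centred at points which converge to the foot of the base point on the axis now exhibit the required necks.
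\end{proof}

The next result takes the place of the neck continuation theorem.

\begin{theorem}\label{thm:dichotomy}
For each $S$ there is $\Lambda$ with the following property. If $\max h>\Lambda$ on a component of a slice, then this component is star-shaped or contains a neck whose distance from every round point exceeds $S$.
\end{theorem}

\begin{proof}
Otherwise there are components $\N_j$ with neither property on which $\max H\to\infty$. Take base points where the maximum is attained, and rescale to make it $1$. By Theorem \ref{thm:gradient}, a subsequence converges locally in $C^3$ to a complete connected hypersurface $\N$ of $\R^{n+1}$, with base point $p$. By \eqref{eq:Lipschitz},
\[
H\ge\big(1+C\operatorname{dist}_g(p,\cdot)\big)^{-1}\quad\text{on }\N .
\]
Thus $H>0$, and the limit $\hat g=H^2g$ of the conformal metrics is complete. Theorem \ref{thm:cylindrical} gives $q\le\frac1{n-1}$ on $\N$, so $A\ge0$ by \eqref{eq:CS}.

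If $\N$ is compact, then $A>0$ at a point farthest from the origin, and $\N$ bounds a convex body by Theorem \ref{thm:convex}. Then $\N_j$ is star-shaped for large $j$, a contradiction.

So $\N$ is noncompact. We claim that $\lambda_1/H\to0$ at infinity. This function is Lipschitz for $\hat g$. If the claim failed, there would be $\delta>0$ and infinitely many disjoint balls of a fixed small radius on which $\det A\ge\delta^nH^n$. On each of them $|A|\le H$ and $H$ varies by a bounded factor, so $\int H^nd\mu$ has a uniform positive lower bound. This contradicts \eqref{eq:total}.

Hence, for every $k$, there is a ball of radius $k+1$ in $\N$ on which $\lambda_1/H<1/k$. For $j=j(k)$ large, we obtain $p_k\in\N_j$ with $|\lambda_1|/H<2/k$ on $B(p_k,k)$, and with $H(p_k)>k$ before rescaling. By Lemma \ref{lem:neck}, infinitely many $p_k$ lie on necks. Necks have bounded diameter, and for large $k$ there is no round point in $B(p_k,k)$. This contradicts the choice of $\N_j$.
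\end{proof}

\section{Existence of terminating surgically modified flows}\label{sec:existence}

\begin{theorem}\label{thm:existence}
There is a surgically modified flow which deletes only star-shaped components and whose last slice is empty.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:surgery}, there is $S$ such that, just after a surgery, every point of the caps and of the remainder of the neck is within distance $S$ of a tip. Take $\Lambda$ from Theorem \ref{thm:dichotomy}, enlarged so that $h\le\Lambda$ at time zero. By \eqref{eq:Lipschitz}, there is $\tau>0$ such that any slice with $h\le\Lambda$ can be evolved smoothly for time $\tau$, with $h\le2\Lambda$ throughout. Starting from $X$, repeat the following step:
\begin{quote}
Flow for time $\tau$. Perform surgery on a maximal family of disjoint necks. Delete all star-shaped components.
\end{quote}
Since $h\le2\Lambda$, every neck has radius at least $(2\Lambda)^{-1}$. Its area is therefore bounded below, and a finite maximal family exists.

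After the surgeries, no neck is at distance greater than $S$ from all round points. Indeed, the tips are round, so such a neck would have been present before the surgeries and disjoint from the family. By Theorem \ref{thm:dichotomy}, $h\le\Lambda$ on all components which are not deleted. So the step can be repeated.

The flow does not increase area, and each surgery removes a definite amount by Lemma \ref{lem:surgery}(c). Hence there are only finitely many surgeries. If the slices never become empty, then some component flows smoothly for all later times, with $h\le2\Lambda$, and is never deleted. On it, $\int H^2d\mu$ is integrable in time and has bounded derivative, so it tends to zero. Pair \eqref{eq:Simons} with $A$ and integrate by parts. Using $Q_\alpha\ge0$ and Theorem \ref{thm:gradient}, we get
\begin{equation}\label{eq:integrated}
\begin{split}
(n-b)\int|A|^2d\mu&\le\int H\big(H+aH|A|^2-\Delta H-\tr A^3\big)\,d\mu\\
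&\le C\int|H|\,d\mu .
\end{split}
\end{equation}
So $\int|A|^2d\mu\to0$. Along a subsequence of the times $k\tau$, the component converges to a complete totally geodesic hypersurface, that is, to an equator. It is then star-shaped at one of these times and would have been deleted, a contradiction.
\end{proof}

We need one elementary observation about fillings.

\begin{lemma}\label{lem:embedding}
Let $\Omega$ be a compact connected $(n+1)$-manifold with nonempty connected boundary. An immersion $\overline X:\Omega\to\Sp^{n+1}$ which is injective on $\pd\Omega$ is an embedding.
\end{lemma}

\begin{proof}
The hypersurface $\overline X(\pd\Omega)$ divides $\Sp^{n+1}$ into two closed regions. Glue to $\Omega$ the region into which the outward normal of $\Omega$ points. The result is a closed connected manifold with a local homeomorphism to $\Sp^{n+1}$. This map is a covering, and hence is injective.
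\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We read the flow of Theorem \ref{thm:existence} backwards, starting from the empty slice.

(i) Restoring a deleted component adds a standard sphere. Undoing a surgery removes two discs and glues in $\Sp^{n-1}\times[-4,4]$. The gluing uses the coordinate $\omega$, which is the polar angle on both discs, so no exotic gluing occurs. If the discs lie in different components, this forms their connected sum. Otherwise it adds a summand which is $\Sp^1\times\Sp^{n-1}$ or the twisted bundle. The latter is not orientable, so it cannot occur if $\M$ is orientable.

(ii) Let $\nu$ be the given normal. If $H\equiv0$, then $\M$ is an equator by \eqref{eq:integrated}, and it bounds a hemisphere. Otherwise $H>0$ at all positive times, by \eqref{eq:evolution} and the strong maximum principle. Surgery preserves this: $\nu$ points away from the axis of each neck, and extends over the caps with $H>0$.

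Call a slice \emph{filled} if it extends to an immersion of a finite disjoint union of 1-handlebodies with $\nu$ as outward normal. We check that each backward step preserves this property.

\emph{Deletions.} A star-shaped component bounds a ball on either side, so it is filled.

\emph{Smooth flow.} Since $H>0$, the map $X_i:\M_i\times[T_i,T_{i+1}]\to\Sp^{n+1}$ is an immersion. It leaves the final slice on the side of $\nu$. Attaching it to a filling of that slice adds a collar and gives a filling of $X_i(\cdot,T_i)$. When $i=0$, $H$ may vanish at time zero, so we go back only to a small time $t>0$. That slice is a normal graph $\exp_X(-u\nu)$ with $u$ small and positive. We then attach the immersed collar $\exp_X(-\sigma u\nu)$, $0\le\sigma\le1$.

\emph{Surgeries.} Attach to the filling, along the two caps, the solid region
\[
Z:=\{1+\chi w-\psi\le|y|^2\le1+w,\ |z|\le4\}.
\]
We may assume that $\e<\psi(\frac12)$, so that $\chi w-\psi<w$ for $|z|<4$. Thus $Z$ lies on the outer side of the caps, and the union is an immersed manifold bounded by the slice before surgery. The part of $Z$ with $|y|\le\frac12$ is a product of an $n$-disc and an interval, attached along its two ends. It is therefore a 1-handle. The rest of $Z$ lies between the radial graphs $|y|^2=\max\{\frac14,1+\chi w-\psi\}$ and $|y|^2=1+w$. Adding it only pushes the boundary outwards and rounds the corners.

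So $X$ is filled, by a handlebody which is connected because $\M$ is. If $X$ is an embedding, then Lemma \ref{lem:embedding} applies.
\end{proof}

\section{Examples}

We first construct a thin tube which can be attached to an equator. Regard $\Sp^{n+1}$ as a subset of $\R^n\times\mathbb C$, and consider hypersurfaces of revolution
\[
\big(\rho\,\omega,\sqrt{1-\rho^2}\,e^{i\phi}\big),\qquad\omega\in\Sp^{n-1},
\]
where $(\rho,\phi)$ runs along a profile curve. Their principal curvatures are $\kappa$, with multiplicity $n-1$, and the curvature $\lambda$ of the profile. Fix $\beta\in(0,1)$ so small that $|\lambda|\le3\beta\kappa$ implies \eqref{eq:pinching}. This is possible because $\frac1{n-1}<\min\{\frac1{n-2},\frac35\}$. Let $E:=\{\sin\phi=0\}$ be the equator, and call $\{\sin\phi>0\}$ the northern hemisphere.

Take $\delta>0$ small, with $\delta^2/(1-\delta^2)\le\beta$. Let $\zeta:[0,\delta]\to[0,1]$ be smooth, equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$. For $0<r\ll\delta$ and $r\le\rho\le\delta$, put
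\[
k(\rho):=\zeta(\rho)\Big(\frac r\rho\Big)^\beta,\qquad\Phi(\rho):=\int_\rho^\delta\frac{k(x)\,dx}{(1-x^2)\sqrt{1-k(x)^2}} .
\]
Splitting the integral at $2r$ shows that $\Phi(r)=O(r^\beta)$ as $r\to0$. For the profile $\phi=\Phi(\rho)$, the $\R^n$-component of the unit normal is $m\omega$, where $m:=k\sqrt{1-\rho^2}$. Hence $\kappa=m/\rho$ and $\lambda=dm/d\rho$. On $[\delta/2,\delta]$ this gives $|A|=O(r^\beta)$. On $[r,\delta/2]$ it gives
\[
\frac\lambda\kappa=-\beta-\frac{\rho^2}{1-\rho^2}\in[-2\beta,0].
\]
So \eqref{eq:pinching} holds on both parts when $r$ is small.

At $\rho=r$ the profile is tangent to the curve $\rho\equiv r$, on which $\lambda/\kappa=-r^2/(1-r^2)\in[-2\beta,0]$. Given $\ell\in\{1,2\}$, continue along this curve to $\phi=\ell\pi-\Phi(r)$, and return along $\phi=\ell\pi-\Phi(\rho)$. At the two junctions $\kappa$ is continuous, and $\lambda$ jumps between two values in $[-2\beta\kappa,0]$. We can therefore smooth the profile there, keeping $|\lambda|\le3\beta\kappa$.

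We call the result a \emph{tube of length $\ell\pi$}. It satisfies \eqref{eq:pinching}. It surrounds a geodesic arc of length $\ell\pi$ orthogonal to $E$, its \emph{axis}, and its ends are annuli in $E$ about the endpoints of the axis. To attach it to $E$, remove the small discs which these annuli enclose. By symmetry, the axis may start at any point of $E$ and on either side.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(i) Attach to $E$ two disjoint tubes of length $\pi$, one in each hemisphere. This gives a closed, connected, embedded hypersurface satisfying \eqref{eq:pinching}. One of the two regions it bounds, $\Omega_+$, is the northern hemisphere with the inside of the northern tube removed and the inside of the southern tube added. Let $\Omega_-$ be the other.

The axis of the northern tube closes up, through the southern hemisphere, to a loop in the interior of $\Omega_-$. The $(n-1)$-sphere $\{\rho=2\delta,\ \phi=\pi/2\}$ around this tube lies in $\Omega_+$ and links the loop once. Hence $H_{n-1}(\Omega_+;\mathbb Z)\ne0$. In the same way, $H_{n-1}(\Omega_-;\mathbb Z)\ne0$. A 1-handlebody is homotopy equivalent to a graph, and $n-1\ge2$, so neither region is a 1-handlebody. By Lemma \ref{lem:embedding}, an immersed 1-handlebody with this boundary would have to be one of the two regions.

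(ii) Take two copies $E_1$ and $E_2$ of $E$, and points $p,p'\in E$ with $p'\ne\pm p$. Join $p\in E_1$ to $-p\in E_2$ by a tube of length $\pi$, and $p'\in E_1$ to $p'\in E_2$ by a tube of length $2\pi$. Let both leave $E_1$ northwards. The first reaches $E_2$ from the north and the second from the south. Continued along the first tube, the northward normal of $E_1$ becomes the northward normal of $E_2$. Along the second, it becomes the southward normal. So this immersed hypersurface has no global unit normal. Since $\Sp^{n+1}$ is orientable, the hypersurface is not.
\end{proof}

\end{document}
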